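# Global regularity and geodesic completeness of cylindrically symmetric Einstein–scalar field spacetimes with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Einstein equations with $U(1)\times\mathbb R$ symmetry, coupled to scalar fields with a nonnegative potential of subcritical growth. The Einstein–Klein–Gordon system is a special case. We prove global existence in areal coordinates for all smooth data, without polarization, sign, size or decay assumptions. If the energy is finite, we also prove that the spacetime is causally geodesically complete, and hence $C^0$-inextendible.

## 1. Introduction

### 1.1 Setting

We study the equations
$$\operatorname{Ric}(\mathbf g)=\sum_{i=1}^q d\phi^i\otimes d\phi^i+V(\phi)\,\mathbf g,\qquad \Box_{\mathbf g}\phi=\nabla V(\phi) \tag{1}$$
on $\mathbb R^4$, for metrics of the form
$$\mathbf g=e^{-2\gamma}g+e^{2\gamma}(dz+A\,d\theta)^2,\qquad g=-e^{2\alpha}dt^2+e^{2\beta}dr^2+r^2d\theta^2. \tag{2}$$
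All unknowns are smooth functions of $(t,x)\in\mathbb R\times\mathbb R^2$, radial in $x$, and $\alpha=\beta=A=0$ on the axis $r=0$. The metric is *polarized* if $A\equiv0$. We assume
$$V\in C^\infty(\mathbb R^q),\qquad V\ge0,\qquad |\nabla V(\phi)|\le C_\varepsilon e^{\varepsilon|\phi|^2}\quad\text{for every }\varepsilon>0. \tag{V}$$
This allows every nonnegative polynomial, as well as exponential and sine-Gordon potentials.

We use the standard reduction along $\partial_z$ (see [12] and [2, §4], and [4] for the potential term). Put $c=e^{\alpha-\beta}$. The twist potential $\omega$ is defined by
$$A_r=re^{-4\gamma}c^{-1}\omega_t,\qquad A_t=re^{-4\gamma}c\,\omega_r. \tag{3}$$
Let $U=(\gamma,\omega,\phi)$ take values in $N=\mathbb H^2\times\mathbb R^q$, with metric and potential
$$h=2d\gamma^2+\tfrac12e^{-4\gamma}d\omega^2+|d\phi|^2,\qquad W=e^{-2\gamma}V(\phi).$$
Then (1) is equivalent to
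$$\operatorname{Ric}(g)=U^*h+2W(U)\,g,\qquad D^\mu\partial_\mu U=\nabla W(U), \tag{4}$$
where $D$ is the pull-back connection. The equation for $\omega$ is the integrability condition for (3), so a solution of (4) determines a smooth $A$ vanishing on the axis.

Write $P=c^{-1}U_t$, $Q=U_r$ and $n=e^{\alpha+\beta}$. On each slice the $tt$ and $rr$ Einstein equations integrate to
$$n=\exp\int_0^r s\,(|P|^2+|Q|^2)\,ds,\qquad c=1-2\int_0^r s\,n\,W(U)\,ds,\qquad e^{2\beta}=n/c. \tag{5}$$

A *data set* is a smooth radial pair $(U,P)$ at $t=0$. It is *admissible* if (5) gives $c(0,r)>0$ for all $r$. This is exactly the condition for the constraints to be solvable in the form (2). An admissible data set has *finite energy* if
$$B:=\sup_r\beta(0,r)<\infty .$$
Up to normalization, $\beta$ is Thorne's C-energy [14]. The energy used in [4, 5] is $2\pi(1-e^{-B})$, so $B<\infty$ is their condition that the energy be less than $2\pi$.

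### 1.2 Previous results

Berger, Chruściel and Moncrief [2] proved global existence and causal geodesic completeness for asymptotically flat cylindrically symmetric vacuum and electrovacuum spacetimes. In those cases the equations decouple to a radial wave map on flat $\mathbb R^{1+2}$, and the regularity and decay theorems of Christodoulou and Tahvildar-Zadeh [7] apply. A nonzero potential destroys this decoupling.

For a massive field, the best result I know is that of Chen and Zhou [4, 5]. They prove global existence in the time $t$ for one Klein–Gordon field in the polarized case. Their data are asymptotically flat, have finite energy, and satisfy
$$\gamma\ge0,\qquad \gamma_t\ge0,\qquad \gamma_r>-\tfrac1{2r}\qquad\text{at }t=0. \tag{6}$$
They note that the constant $\frac12$ can be replaced by any other, and they mention geodesic completeness as a question for further study.

There are related results for other systems. Andersson, Gudapati and Szeftel [1] prove global regularity for equivariant Einstein–wave maps. Fjällborg [9] shows that a first singularity of the cylindrical Einstein–Vlasov system must lie on the axis. Cicortas [8] proves regularity below a mass threshold for a circularly symmetric massless scalar field in $2+1$ dimensions with negative cosmological constant.

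### 1.3 New results

**Theorem 1.** *Assume* (V).

1. *Every admissible data set generates a unique smooth solution of* (1) *of the form* (2) *on all of $\mathbb R^4$. The slices $t=\mathrm{const}$ are Cauchy surfaces.*
2. *If the data have finite energy, then $(\mathbb R^4,\mathbf g)$ is future and past causally geodesically complete. It is the maximal globally hyperbolic development of the data, and it is $C^0$-inextendible.*

Part 1 removes the polarization assumption, the conditions (6) and all asymptotic conditions from the theorem of Chen and Zhou. It also allows several fields and general potentials. Part 2 answers the completeness question in this larger class. Its only hypothesis at infinity is finite energy.

The proof gives a $2+1$ dimensional result as well.

**Theorem 2.** *Let $(N,h)$ be complete and simply connected, with bounded nonpositive sectional curvature, and fix $o\in N$. Let $W\geq 0$ be smooth, with*
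$$W+|\nabla W|\le C_\varepsilon e^{\varepsilon\operatorname{dist}(\cdot,o)^2}\quad\text{for every }\varepsilon>0. \tag{W}$$
*Then every admissible data set generates a unique smooth solution of* (4) *on $\mathbb R^{1+2}$, with $g$ as in* (2). *If the energy is finite, $g$ is causally geodesically complete.*

The target and potential of §1.1 satisfy these hypotheses, because $\gamma$ and $\phi$ are Lipschitz functions on $N$. As in [4, 5], data are posed on a slice $t=0$ of the coordinates (2). No scattering statement is claimed.

**Method.** The main tool is a local energy decay inequality that is linear in the local energy (Lemma 4). It gives a power bound for the energy near the axis directly for large data. At late times it gives the same kind of bound on a large set of slices. We then show that a geodesic with large energy on such a slice keeps comparable energy for a long time in one of the two time directions. This is incompatible with incompleteness.

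The weighted null derivatives, the radial multiplier and the use of a convex function on the target come from the theory of symmetric wave maps [7, 13]; see also [1, 5]. Lemma 4 ends with Widman's hole-filling device, and Proposition 6 uses a multiplier of Morawetz type. A small power gain over a scale-invariant bound is also a step in [8].

## 2. Basic identities

Sections 2–4 are in the setting of Theorem 2. Put $w=e^{2\beta}W(U)$ and $F=e^{2\beta}\nabla W(U)$. The system (4) reads
$$\beta_r=\tfrac r2(|P|^2+|Q|^2)+rw,\qquad \alpha_r=\tfrac r2(|P|^2+|Q|^2)-rw, \tag{7}$$
$$D_tP=r^{-1}D_r(rcQ)-cF,\qquad D_tQ=D_r(cP), \tag{8}$$
$$\beta_t=rc\langle P,Q\rangle, \tag{9}$$
$$\partial_t\big(r\langle P,Q\rangle\big)-\partial_r(c\alpha_r)=-c\big(\tfrac12|P|^2-\tfrac12|Q|^2-w\big). \tag{10}$$
Equations (7) are equivalent to (5), and they give $c_r=-2rwc$.

Equations (9) and (10) follow from (7) and (8). Indeed, $j=\beta_t-rc\langle P,Q\rangle$ satisfies $j_r=2rwj$ and vanishes at $r=0$. For (10), differentiate $r\langle P,Q\rangle$ using (8), and use $cw=nW$ together with (5). It therefore suffices to solve (5) and (8).

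Define
$$L=c^{-1}\partial_t+\partial_r,\quad \underline L=c^{-1}\partial_t-\partial_r,\quad \Theta=r^{1/2}(P+Q),\quad Z=r^{1/2}(P-Q).$$
The integral curves of $L$ and $\underline L$ are the *outgoing* and *incoming rays*. From (7)–(9),
$$L\beta=\tfrac12|\Theta|^2+rw,\qquad -\underline L\beta=\tfrac12|Z|^2+rw, \tag{11}$$
$$D_{\underline L}\Theta=-\frac{Z}{2r}-2rw\,\Theta-r^{1/2}F. \tag{12}$$

We consider two kinds of solutions. The first are finite energy solutions on $\mathbb R^{1+2}$. The second are solutions on a truncated cone
$$\mathcal C=\{0\le t<T_*,\ 0\le r\le R-t\},\qquad T_*<R,$$
for which we set $B=\beta(0,R)$. In both cases put $c_0=e^{-2B}$.

**Lemma 3.**

(a) *We have $0\le\beta\le B$, $|\alpha|\le B$, $c_0\le c\le1$ and $c_r\le0$. Also $\beta(t,r)\le\beta(t',r+|t-t'|)$ whenever both points are in the domain.*

(b) *Suppose points $x_1,x_2$ with radii $0<r_1\le r_2$ lie on one slice or one ray. Then*
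$$\operatorname{dist}(U(x_1),U(x_2))^2\le2\beta(x_2)\log(r_2/r_1).$$

(c) *We have $\operatorname{dist}(U(t,r),o)^2\le C\big(1+|\log r|+\log(1+|t|)\big)$.*

*Proof.* (a) By (5), $c\le1$. Hence $|\beta_t|\le\beta_r$ by (7) and (9), which gives the monotonicity and $\beta\le B$. The other bounds follow from $|\alpha_r|\le\beta_r$.

(b) Parametrize the slice or ray by $r$. By (7) or (11), $r|dU/dr|^2\le2\,d\beta/dr$. Apply Cauchy–Schwarz.

(c) Let $\bar r=R-T_*$ on a cone, and $\bar r=1$ otherwise. Move from $(t,r)$ to $(t,\bar r)$, then along a ray with increasing radius to $t=0$, and then to $(0,\bar r)$. Apply (b) to each piece. ∎

## 3. Local energy decay

**Lemma 4.** *There are $\lambda\in(0,\frac12)$ and $\vartheta\in(0,1)$, depending only on $B$ and $N$, with the following property. Suppose the solution is defined on $\{0\le t-t_0\le\rho,\ r\le2\rho-(t-t_0)\}$, and that $(W+|\nabla W|)(U)\le K/r$ there. Then*
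$$\frac1\rho\int_{t_0}^{t_0+\rho}\beta(t,\lambda\rho)\,dt\le\vartheta\,\beta(t_0,2\rho)+K\rho .$$

*Proof.* Rescaling $(t,r)$ by $\rho$ replaces $W$ by $\rho^2W$ and $K$ by $K\rho$. So we may take $t_0=0$ and $\rho=1$. In this proof, constants depend only on $B$ and $N$, and double integrals are over $[0,1]^2$ with measure $dr\,dt$. Put
$$\beta_*=\beta(0,2),\qquad \Lambda(r)=\big(1+\log(1/r)\big)^{1/2},\qquad J=\iint\frac{\beta_r}{\Lambda}.$$
On the square $\beta\le\beta_*$, so $J\le\beta_*$. Fix a smooth cutoff $0\le\zeta\le1$ that equals $1$ on $[\frac14,\frac34]\times[0,\frac12]$ and vanishes near $t=0$, $t=1$ and $r=1$.

*The time derivative.* Multiply (10) by $f=\zeta r\Lambda$ and integrate by parts:
$$\iint c\Big[f|P|^2+\tfrac12(rf_r-f)(|P|^2+|Q|^2)-(rf_r+f)w\Big]=\iint rf_t\langle P,Q\rangle .$$
Since $r\Lambda'=-1/(2\Lambda)$ and $r\Lambda^2\le1$, we have $|rf_r-f|+r|f_t|\le Cr/\Lambda$. Hence
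$$\iint\zeta r\Lambda|P|^2\le C(J+K). \tag{13}$$

*The radial derivative.* Let $\mathsf d=\operatorname{dist}(\cdot,U(0,1))$ and $\Phi=\mathsf d^2/2$. Then $\Phi$ is smooth, $|\nabla\Phi|=\mathsf d$, and Hessian comparison gives $h\le\nabla^2\Phi\le C(1+\mathsf d)h$. The path in the proof of Lemma 3(c), with $\bar r=1$, gives $\mathsf d(U)\le C\beta_*^{1/2}\Lambda$ on the square. By (8),
$$\partial_t\big(r\,d\Phi(P)\big)-\partial_r\big(rc\,d\Phi(Q)\big)=rc\big[\nabla^2\Phi(P,P)-\nabla^2\Phi(Q,Q)-d\Phi(F)\big].$$
Multiplying by $\zeta$ and integrating gives
$$\iint\zeta r|Q|^2\le C\iint\zeta r\Lambda|P|^2+C\beta_*^{1/2}\iint r\Lambda(|P|+|Q|)+CK .$$
The last integral is at most $CJ^{1/2}$ by Cauchy–Schwarz, because $r\Lambda^3$ is integrable. Together with (13), this yields
$$\iint\zeta\beta_r\le C\big(\sqrt{\beta_*J}+K\big)\le\tfrac18\beta_*+C_1(J+K). \tag{14}$$

*Hole filling.* For $\lambda<\frac12$ let $\Delta=\int_0^1(\beta_*-\beta(t,\lambda))\,dt$. The left side of (14) is at least $\frac12\beta_*-\Delta$. Splitting the integral $J$ at $r=\lambda$ gives $J\le\beta_*/\Lambda(\lambda)+\Delta$.

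Choose $\lambda$ with $\Lambda(\lambda)\ge8C_1$. Then $\frac14\beta_*\le(1+C_1)\Delta+C_1K$. This gives the claim with $\vartheta=1-\frac1{4(1+C_1)}$. ∎

## 4. Global regularity

### 4.1 Local theory

Use global coordinates on $N$, with Christoffel symbols $\Gamma$, and Cartesian coordinates $x\in\mathbb R^2$. For $Y=(U,P,Q_1,Q_2)$, where $Q_i=\partial_iU$, the equations become
$$U_t=cP,\qquad \partial_tQ_i=\partial_i(cP),\qquad P_t=\partial_i(cQ_i)+c\,\Gamma(Q_i,Q_i)-c\,\Gamma(P,P)-n\nabla W. \tag{15}$$
The coefficients are given by (5), so
$$\nabla_x\log n=x\,(|P|^2+|Q|^2),\qquad \nabla_xc=-2x\,nW(U). \tag{16}$$

System (15) is symmetric hyperbolic with propagation speed $c\le1$. The lateral boundary of $\mathcal C$ therefore has the favourable sign in all energy estimates.

The only nonlocal operation is $If(r)=\int_0^rsf(s)\,ds$. It uses only smaller radii, and $\nabla_xIf=xf$. Thus, on any disc about the origin, it maps radial $H^j$ functions boundedly into $H^{j+1}$. It follows that $Y\mapsto(n,c)$ obeys the usual Moser estimates, and that it is Lipschitz from $L^2$ to $H^1\cap L^\infty$ on bounded subsets of $H^2$.

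The standard iteration for symmetric hyperbolic systems [11, Ch. 2], with bounds in $H^j$ for $j\geq2$ and contraction in $L^2$, therefore applies. It gives a unique smooth solution on $\mathcal C$ for small $T_*$. The solution extends past $T_*<R$ provided $\|Y(t)\|_{H^2}$ and $1/c$ stay bounded. Lemma 3 bounds $1/c$, so it remains to bound $\|Y\|_{H^2}$.

In the rest of this section, constants may depend on the data, $R$ and $T_*$, but not on $t<T_*$.

### 4.2 A power bound at the axis

**Proposition 5.** *There is $\delta\in(0,\frac14)$ such that on $\mathcal C$,*
$$\beta\le Cr^{2\delta},\qquad |P+Q|\le Cr^{\delta-1}.$$
*Consequently $U$ stays in a compact subset of $N$, and $\int_0^{R-t}r^{-\delta}\beta_r\,dr\le C$.*

*Proof.* By Lemma 3(c) and (W), we have $w+|F|\le Cr^{-1/2}$ on $\mathcal C$. Fix $T'<T_*$ and put
$$X=\sup_{\mathcal C\cap\{t\le T'\}}r^{-2\delta}\beta .$$
This is finite, since $\beta=O(r^2)$ on this compact set. We bound it independently of $T'$.

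*Step 1: a differential inequality along outgoing rays.* Follow the incoming ray through $(t,r)$ back to $t=0$, and parametrize it by its radius $s\in[r,r_1]$. Let $\hat\beta(s)$ be the value of $\beta$ on it, extended as a constant for $s\ge r_1$. Then $\hat\beta(s)\le Xs^{2\delta}$, and $|Z|^2\le2\hat\beta'$ on $[r,r_1]$.

The term $-2rw\Theta$ in (12) has a good sign, so
$$|\Theta(t,r)|\le C+\int_r^{r_1}\frac{|Z|}{2s}\,ds .$$
Cauchy–Schwarz and an integration by parts give
$$\Big(\int_r^{r_1}\frac{|Z|}{2s}\,ds\Big)^2\le r^{-1/2}\int_r^\infty s^{-1/2}\hat\beta'\,ds\le\frac1r\Big(\frac{Xr^{2\delta}}{1-4\delta}-\beta(t,r)\Big).$$
Using (11), we obtain
$$L(r\beta)=\beta+\tfrac r2|\Theta|^2+r^2w\le\frac{Xr^{2\delta}}{1-4\delta}+Cr. \tag{17}$$

*Step 2: the extremal point.* If $X>0$, the supremum is attained at a point $(t_1,\rho)$ with $\rho>0$. Put
$$\beta_1=\beta(t_1,\rho)=X\rho^{2\delta},\qquad \nu=2+c_0^{-1},\qquad t_0=t_1-(\nu-1)\rho .$$
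We claim that $\beta_1\le C\rho$. If $t_0<0$, this holds because $\beta_1\le\beta(0,\rho+t_1)\le C\rho^2$.

Suppose $t_0\ge0$, and let $t\in[t_0,t_0+\rho]$. Then $t_1-t\ge\rho/c_0$. Hence the outgoing ray from $(t,\lambda\rho)$ meets the incoming ray through $(t_1,\rho)$ before time $t_1$, at a radius $r_2\in[\rho,\nu\rho]$. At the meeting point $\beta\ge\beta_1$, by (11).

Define $\varepsilon_\delta$ by $1+\varepsilon_\delta=\nu^{2\delta}/(1-4\delta)$. Integrating (17) along the outgoing ray gives
$$r_2\beta_1-\lambda\rho\,\beta(t,\lambda\rho)\le(r_2-\lambda\rho)(1+\varepsilon_\delta)\beta_1+C\rho^2 .$$
Therefore
$$\beta(t,\lambda\rho)\ge(1-\nu\varepsilon_\delta/\lambda)\beta_1-C\rho\qquad\text{for }t_0\le t\le t_0+\rho.$$

On the other hand, $\beta(t_0,2\rho)\le4^\delta\beta_1$ by the definition of $X$. So Lemma 4 bounds the average of $\beta(t,\lambda\rho)$ over this interval by $4^\delta\vartheta\beta_1+C\rho$.

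Since $\varepsilon_\delta\to0$ as $\delta\to0$, we can fix $\delta=\delta(B,N)$ with
$$1-\nu\varepsilon_\delta/\lambda>4^\delta\vartheta .$$
The claim follows, and hence $X\le C\rho^{1-2\delta}\le C$.

The bound for $P+Q$ now follows from (17). Summing Lemma 3(b) over dyadic radii bounds $U$. Dyadic summation also gives the last assertion. ∎

### 4.3 Second derivatives

**Proposition 6.** *The norm $\|Y(t)\|_{H^1(|x|\le R-t)}$ is bounded for $t<T_*$.*

*Proof.* Let $G=1+|P|+|Q|$. Then $\int G^2r\,dr\le C$, and $G\le Cr^{\delta-1}+2|Q|$. Since $U$ stays in a compact set, $w$ and $F$ are bounded. Writing $\partial$ and $D$ for $t$- or $r$-derivatives, (7) and (9) give
$$|\partial w|+|DF|\le C(G+rG^2),\qquad |c_r|\le Cr,\qquad |c_{rr}|\le C(1+r^2G^2).$$
Also $|c_t|\le2\int_0^rs|w_t|\,ds\le C$.

*The equation for $Q$.* Apply $D_t$ to
$$c^{-1}D_tQ=D_rP-2rwP \tag{18}$$
and use (8). Let $\mathsf R$ be the curvature tensor of $N$, and put $\psi=r^{1/2}Q$ and $v=3/(4r^2)$. The result is
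$$D_t^2\psi-c^2D_r^2\psi+c^2v\psi=r^{1/2}\big(c^2\mathsf R(P,Q)P+\mathcal N\big), \tag{19}$$
where
$$\mathcal N=c^{-1}c_tD_tQ+c\big[2c_rD_rQ+(c_{rr}+c_r/r)Q-D_r(cF)-2rD_t(wP)\big].$$
The bounds above and (8) imply
$$|\mathcal N|\le C\big(|DQ|+|Q|/r+G(1+|\psi|^2)\big).$$

With integrals taken over $[0,R-t]$, define
$$\mathfrak e=|D_t\psi|^2+|D_r\psi|^2+r^{-2}|\psi|^2,\qquad \mathcal E=\int\mathfrak e\,dr,\qquad \mathcal B_\sigma=\int r^{\sigma-1}\mathfrak e\,dr .$$
At the axis $\psi=O(r^{3/2})$ and $\mathfrak e=O(r)$. Since $|\psi|^2\le2\beta_r$, integration from the axis gives
$$\sup|\psi|^2\le C\mathcal E^{1/2},\qquad \sup r^{-1}|\psi|^2\le\mathcal E,\qquad \sup r^{2\delta-2}|\psi|^2\le\mathcal B_{2\delta}. \tag{20}$$
In particular, $\int r|\mathcal N|^2dr\le C(1+\mathcal E)$.

*The curvature terms.* By antisymmetry, $\mathsf R(P,Q)=\mathsf R(P+Q,Q)$. By Proposition 5, both $r^{1/2}|\mathsf R(P,Q)P|$ and $|[D_t,D_r]\psi|$ are therefore bounded by a constant times
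$$\mathcal K=r^{\delta-1}|\psi|\,(r^{\delta-1}+|Q|).$$
By (20) and Proposition 5,
$$\int r^{1-\delta}\mathcal K^2dr\le C\mathcal B_{3\delta}+C\sup\big(r^{2\delta-2}|\psi|^2\big)\int r^{-\delta}\beta_r\,dr\le C\mathcal B_{2\delta}. \tag{21}$$

*The multiplier.* Let $f=\frac12c_0(r/R)^\delta$, and put
$$\mathfrak d=\tfrac12\big(|D_t\psi|^2+c^2|D_r\psi|^2+c^2v|\psi|^2\big)+f\langle D_t\psi,D_r\psi\rangle,$$
$$\mathfrak j=c^2\langle D_t\psi,D_r\psi\rangle+\tfrac f2\big(|D_t\psi|^2+c^2|D_r\psi|^2-c^2v|\psi|^2\big).$$
Since $0\le f\le c/2$ and $c_0\le c\le1$, the density $\mathfrak d$ is comparable to $\mathfrak e$, and $\mathfrak j\le\mathfrak d$. Pairing (19) with $D_t\psi+fD_r\psi$ gives
$$\partial_t\mathfrak d-\partial_r\mathfrak j+\tfrac{f'}2\big(|D_t\psi|^2+c^2|D_r\psi|^2\big)-\tfrac{c^2}2(fv)'|\psi|^2\le C\mathfrak e+C\big(r^{1/2}|\mathcal N|+\mathcal K\big)\mathfrak e^{1/2}.$$
Because $f'=\delta f/r$ and $(fv)'=-(2-\delta)fv/r$, the last two terms on the left add up to at least $C^{-1}r^{\delta-1}\mathfrak e$.

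Integrate in $r$. There is no boundary term at the axis, and the term at $r=R-t$ has a good sign since $\mathfrak j\le\mathfrak d$. By (21),
$$\frac d{dt}\int\mathfrak d\,dr+C^{-1}\mathcal B_\delta\le C(1+\mathcal E)+C(\mathcal B_\delta\mathcal B_{2\delta})^{1/2}.$$
For each $\varepsilon>0$ we have $\mathcal B_{2\delta}\le\varepsilon\mathcal B_\delta+C_\varepsilon\mathcal E$. The last term can thus be absorbed, and Gronwall's inequality bounds $\mathcal E$.

By (20), $Q$ is then bounded. The quantities $D_rQ$ and $Q/r$ are bounded in $L^2(r\,dr)$, and by (18) so is $D_rP$. These bounds give the proposition. ∎

### 4.4 Conclusion

By (16), $n$, $c$ and $\nabla c$ are bounded, and
$$|\nabla n|+|\nabla^2c|\le C(1+|Y|)^2,\qquad |\nabla^2n|+|\nabla^3c|\le C\big((1+|Y|)^4+(1+|Y|)|\nabla Y|\big).$$
Differentiate (15) at most twice in $x$. All terms outside the principal part are bounded by
$$C\big((1+|Y|)|\nabla^2Y|+|\nabla Y|^2+(1+|Y|)^5\big).$$
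Proposition 6 and the two-dimensional Sobolev and Gagliardo–Nirenberg inequalities give $\|Y\|_{L^{10}}\le C$ and $\|\nabla Y\|_{L^4}^2\le C\|Y\|_{H^2}$. Hence $y=2+\|Y\|_{H^2}^2$ satisfies
$$y'\le C(1+\|Y\|_{L^\infty})\,y.$$

On a bounded subset of $H^1$ in two dimensions, the Brezis–Gallouet inequality [3] states that $\|Y\|_{L^\infty}\le C\sqrt{\log y}$. The constants are uniform because the discs have radii in $[R-T_*,R]$. Thus $y$ stays bounded, and the solution extends past $T_*$.

The solution therefore exists on $\{0\le t<R,\ r\le R-t\}$ for every $R$. By uniqueness and time reversal, it exists on $\mathbb R^{1+2}$.

Along a causal curve of $g$ or $\mathbf g$ we have $|dr/dt|\le1$. On a bounded time interval, $(t,x)$ thus stays in a compact set, and $dx/dt$ and $dz/dt$ are bounded. So $t$ takes every real value on an inextendible causal curve, and the slices are Cauchy surfaces. This proves Theorem 1(1) and the existence part of Theorem 2. ∎

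## 5. Geodesic completeness

From now on the solution is global and has finite energy. We give the proof for $\mathbf g$. For the metric $g$ of Theorem 2, replace $\gamma$, $A$ and $k$ by zero throughout.

### 5.1 Good slices

**Lemma 7.** *There are $\eta\in(0,\frac14)$ and $C$ such that, for all large $T$, the following bounds hold for all $t_0$ in a subset of $[T,2T]$ of measure at least $T/2$:*
$$\beta(t_0,r)\le C(T^{1/4}r)^{2\eta},\qquad \operatorname{dist}(U(t_0,r),o)^2\le C\log(T+r)\qquad\text{for all }r\ge0. \tag{22}$$

We call such times $t_0$ *good*.

*Proof.* By Lemma 3(c) and (W), for large $T$ we have $(W+|\nabla W|)(U)\le T^{1/4}/r$ when $0\le t\le3T$ and $r\le1$. Put
$$\rho_j=(\lambda/2)^jT^{-1/4},\qquad y_j=\frac1T\int_{T-\rho_j}^{2T}\beta(t,\rho_j)\,dt .$$
Apply Lemma 4 with $\rho=\rho_j/2$, and integrate over $t_0\in[T-\rho_j,2T]$. Since $\rho_{j+1}\le\rho_j/2$, Fubini's theorem gives
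$$y_{j+1}\le\vartheta y_j+(\lambda/2)^j .$$
As $y_0\le2B$, it follows that $y_j\le C(\lambda/2)^{4\eta j}$ for some small $\eta>0$. Hence
$$\frac1T\int_T^{2T}\sum_{j\ge0}(\lambda/2)^{-2\eta j}\beta(t,\rho_j)\,dt\le C .$$
The first bound in (22) follows from Chebyshev's inequality, the monotonicity of $\beta$ in $r$, and $\beta\le B$.

For $r\ge T^{-1/4}$, the second bound follows from Lemma 3(c). On $r\le T^{-1/4}$ the oscillation of $U(t_0,\cdot)$ is at most $C$, by the first bound and dyadic summation of Lemma 3(b). ∎

### 5.2 The geodesic equations

Fix a maximal future-directed causal geodesic, with affine parameter $\tau$ and momentum covector $(p_t,p_r,\ell,k)$. The momenta $\ell=p_\theta$ and $k=p_z$ are conserved, and so is the squared norm $-\mu^2$. By §4.4 we may parametrize the geodesic by $t\in\mathbb R$; a dot denotes $d/dt$. Define
$$E=-e^{-\alpha}p_t>0,\qquad p=e^{-\beta}p_r,\qquad p_\pm=E\pm p,$$
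$$\xi=\big(-kA/r,\ ke^{-2\gamma},\ \mu e^{-\gamma}\big),\qquad \vec M=(\ell/r,0,0)+\xi,\qquad M=|\vec M| .$$
Here $\xi$ and $\vec M$ are functions of $(t,r)$. From (2),
$$p_+p_-=M^2,\qquad d\tau=e^{\alpha-2\gamma}E^{-1}dt. \tag{23}$$

Away from the axis, the motion is governed by the Hamiltonian $e^\alpha(e^{-2\beta}p_r^2+M^2)^{1/2}$. Introduce the one-form
$$\varpi=c\alpha_r\,dt+c^{-1}\beta_t\,dr,$$
and let $\mathbf u=\partial_t+\dot r\,\partial_r$. Hamilton's equations give
$$\dot r=\frac{cp}E,\qquad \dot p=-\varpi(\mathbf u)E-\frac{c\,\partial_rM^2}{2E},\qquad \dot E=-\varpi(\mathbf u)p+\frac{\partial_tM^2}{2E}.$$
Consequently, where $p_+>0$,
$$\frac d{dt}\log p_+=-\varpi(\mathbf u)+\frac{c\ell^2}{r^3Ep_+}+\mathrm{Err},\qquad \mathrm{Err}=\frac c{Ep_+}\Big(\frac{\ell\xi_1}{r^2}+\vec M\cdot\underline L\xi\Big). \tag{24}$$

Write $\mathbf u=aL+b\underline L$, where $a=cp_+/(2E)$ and $b=cp_-/(2E)$ lie in $[0,1]$. By (7) and (9),
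$$\varpi(L)=\tfrac12|\Theta|^2-rw,\qquad \varpi(\underline L)=\tfrac12|Z|^2-rw.$$
Combining these with (9)–(11), we obtain
$$|\varpi(L)|\le L\beta,\qquad |\varpi(\partial_r)|\le\beta_r,\qquad |d\varpi(\partial_t,\partial_r)|\le\frac{|\Theta||Z|}{2r}+w, \tag{25}$$
$$b|Z|^2=\varpi(\mathbf u)-\dot\beta+2a\,rw. \tag{26}$$

### 5.3 Energetic geodesics escape

**Proposition 8.** *For the fixed geodesic there is $C$ such that the following holds for all large $T$. Let $t_0\in[T,2T]$ be good, and suppose $E_0:=E(t_0)\ge T^{9/10}$. Put*
$$S=E_0^{6/5},\qquad m=E_0^{1/10}.$$
*Then on at least one of the intervals $[t_0,t_0+S]$ and $[t_0-S,t_0]$, the geodesic satisfies*
$$C^{-1}E_0\le E\le CE_0,\qquad e^{2|\gamma|}\le m .$$

*Proof.* The reflection $t\mapsto2t_0-t$, $\omega\mapsto-\omega$ preserves the equations and the bounds used below. We may therefore assume $p(t_0)\ge0$ and treat the forward interval.

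Let $r_0=r(t_0)$. If $r_0=0$, then $\ell=0$, and $M(t_0)\le m$ for large $T$ by (22). In this case the geodesic leaves the axis with $\dot r(t_0+)\ge c_0/2$, and $p(t_0)$ means the positive one-sided limit.

Put
$$\varrho(t)=r_0+t-t_0,\qquad \bar\beta(\rho)=\min\{1,(T^{1/4}\rho)^{2\eta}\}.$$
Since $r_0\le C+2T$ and $S\ge T^{27/25}$, we have $r(t)\le\varrho(t)\le2S$ on $[t_0,t_0+S]$ for large $T$.

We use a continuity argument. Assume that on an interval $[t_0,t_1]$, with $t_1\le t_0+S$,
$$r(t)\ge\kappa\varrho(t),\qquad p_+(t)\ge\kappa E_0. \tag{27}$$
The constant $\kappa\in(0,c_0/4]$ will be chosen in Step 4, depending only on $B$. The assumptions hold when $t_1$ is close to $t_0$.

Constants implicit in $\lesssim$ may depend on $\kappa$, the solution and the geodesic, but not on $T$, $t_0$ or $t_1$. The notation $o(1)$ refers to $T\to\infty$, with the same uniformity. Sums over $\rho$ run over integer powers of $2$. By (22) and Lemma 3(a),
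$$\beta(t,r)\lesssim\bar\beta(\varrho(t))\quad\text{for }r\le\varrho(t),\qquad\text{and}\qquad \sum_{\rho\le2S}\bar\beta(\rho)^{1/2}\lesssim\log E_0. \tag{28}$$

**Step 1: pointwise bounds.** We claim that along the geodesic, for large $T$,
$$e^{2|\gamma|}\le m,\qquad |\xi|\lesssim m,\qquad |\xi_1|\lesssim m\bar\beta(\varrho)^{1/2}, \tag{29}$$
$$|\underline L\xi|\lesssim m\Big(\frac{|Z|}{\varrho^{1/2}}+\frac{\bar\beta(\varrho)^{1/2}}\varrho\Big),\qquad rw\lesssim m\varrho^{1/3}. \tag{30}$$

The incoming ray through $(t,r(t))$ meets the slice $t_0$ at a radius at most $2\varrho\le2r/\kappa$. Lemma 3(b) and (22) therefore give $\operatorname{dist}(U,o)^2\lesssim\log E_0$ along the geodesic. Hence $e^{2|\gamma|}\le m$ and $W\le m$ there.

By (3), $|A_r|\le\sqrt2\,re^{-2\gamma}|P|$. By Lemma 3(b), $|\gamma(t,s)-\gamma(t,r)|^2\le B\log(r/s)$ for $s\le r$. Cauchy–Schwarz then gives
$$|A|\lesssim re^{-2\gamma}\beta^{1/2}.$$
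Also $\underline LA=-re^{-4\gamma}\underline L\omega$ and $|\underline LU|=r^{-1/2}|Z|$. These facts prove the bounds on $\xi$ and $\underline L\xi$.

The bound on $rw$ is immediate for $r\le1$. For $r\ge1$, work on the interval $[r,2r]$ of the slice $t$. There $|\nabla W|\le m$, by Lemma 3(c) and (W). Since $\int sW\,ds\le B$ and $\int s|Q|^2ds\le2B$,
$$W^{3/2}(t,r)\le\min_{[r,2r]}W^{3/2}+\tfrac32m\int_r^{2r}W^{1/2}|Q|\,ds\lesssim r^{-3}+\frac mr .$$
This completes the proof of (29) and (30).

Put $r_\ell=|\ell|/E_0$. Since $M(t_0)\le E_0$, (29) gives $r_\ell\le2r_0$. Using (27) and $2E\ge p_+$, we get
$$M+\frac{|\ell|}r\lesssim\frac{E_0r_\ell}\varrho+m\lesssim E_0,\qquad b=\frac{cM^2}{2Ep_+}\lesssim\frac{r_\ell^2}{\varrho^2}+\frac{m^2}{E_0^2}. \tag{31}$$

**Step 2: the integral of $\varpi$.** Let $\tilde r(t)$ be the outgoing ray from $(t_0,r_0)$, so that $r\le\tilde r\le\varrho$. Since $c$ is nonincreasing in $r$, we have $\frac d{dt}(\tilde r-r)\le2b$. By (31),
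$$\tilde r-r\lesssim\varrho\,\epsilon(\varrho)^2,\qquad\text{where }\ \epsilon(\rho)=(r_\ell/\rho)^{1/2}+m/E_0 .$$

Let $\Omega(t)$ be the region between the two curves, up to time $t$. By (11), the function $\chi=e^{2\beta}-1$ satisfies
$$\partial_t\chi+\partial_r(c\chi)=c\,\big(e^{2\beta}|\Theta|^2+2rw\big).$$
Integrate this over $\Omega(t)$. There is no flux through the ray, and the flux through the geodesic has a good sign because $\dot r\le c$. Thus
$$\iint_{\Omega(t)}(|\Theta|^2+rw)\lesssim\int_{r(t)}^{\tilde r(t)}\chi\,dr\lesssim\bar\beta(\varrho)\,\varrho\,\epsilon(\varrho)^2. \tag{32}$$

Let $\Omega_\rho$ be the part of $\Omega(t_1)$ where $\rho\le\varrho\le2\rho$. It is empty unless $r_\ell/4\le\rho\le2S$, and in that range $\epsilon(\rho)\lesssim1$. On $\Omega_\rho$ the radius is at least $\kappa\rho$. Moreover $|Z|^2\le4\beta_r$, so $\iint_{\Omega_\rho}|Z|^2\lesssim\rho\bar\beta(\rho)$. By (25), (32) and Cauchy–Schwarz,
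$$\iint_{\Omega_\rho}|d\varpi|\lesssim\bar\beta(\rho)\epsilon(\rho).$$

We sum this in two ways. Using $2\eta<\frac12$, (28) and $r_\ell\le|\ell|T^{-9/10}$, we get
$$\iint_{\Omega(t)}|d\varpi|\lesssim(T^{1/4}r_\ell)^{2\eta}+\frac{m\log E_0}{E_0}=o(1).$$
Using only $\epsilon\lesssim1$, the same integral is $\lesssim(T^{1/4}\varrho(t))^{2\eta}$.

Now apply Stokes' theorem on $\Omega(t)$. By (25), the ray and the top edge each contribute at most $\beta(t,\tilde r(t))$. Therefore
$$\Big|\int_{t_0}^t\varpi(\mathbf u)\,dt\Big|\le2B+o(1),\qquad \Big|\int_{t_0}^t\varpi(\mathbf u)\,dt\Big|\lesssim\bar\beta(\varrho(t)). \tag{33}$$

**Step 3: the error term.** By (26), (28), (30) and (33),
$$\int_{t_0}^tb|Z|^2\,dt\lesssim\bar\beta(\varrho(t))+m\varrho(t)^{4/3}.$$
We have $cM/(Ep_+)\le2\sqrt b/p_+$. So (29)–(31) give
$$|\mathrm{Err}|\lesssim\frac m{E_0}\Big(\frac{\bar\beta(\varrho)^{1/2}}\varrho+\frac{\sqrt b\,|Z|}{\varrho^{1/2}}\Big).$$
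Apply Cauchy–Schwarz on each time interval $\rho\le\varrho\le2\rho$ and sum:
$$\int_{t_0}^{t_1}|\mathrm{Err}|\,dt\lesssim\frac m{E_0}\sum_{\rho\le2S}\big(\bar\beta(\rho)^{1/2}+m^{1/2}\rho^{2/3}\big)\lesssim\frac m{E_0}\big(\log E_0+m^{1/2}S^{2/3}\big)\lesssim E_0^{-1/20}.$$
For large $T$, (24) and (33) now yield
$$\Big|\log\frac{p_+(t)}{p_+(t_0)}-\int_{t_0}^t\frac{c\ell^2}{r^3Ep_+}\,dt\Big|\le2B+1. \tag{34}$$
The right side does not depend on $\kappa$.

**Step 4: closing the argument.** We have $E_0\le p_+(t_0)\le2E_0$. The integral in (34) is nonnegative, and it is $\lesssim\int r_\ell^2\varrho^{-3}dt\lesssim1$. Thus
$$e^{-2B-1}E_0\le p_+\lesssim E_0. \tag{35}$$
Since $2E=p_++M^2/p_+$, (31) shows that $E$ is comparable to $E_0$.

It remains to improve the lower bound on $r$. Note that
$$\dot r=c\,\frac{p_+^2-M^2}{p_+^2+M^2}\ge\frac{c_0}2\qquad\text{whenever }M\le\tfrac12p_+ .$$
If $\ell=0$, then $M/p_+=o(1)$, and so $r\ge c_0\varrho/2$.

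If $\ell\ne0$, then $r_0>0$, and we set $\sigma(t)=\int_{t_0}^t(c/r)\,dt$. By (29) and (31), $|M^2-\ell^2/r^2|\lesssim mE_0$. So for large $T$,
$$\frac{\dot r}r+\frac{c\ell^2}{r^3Ep_+}=\frac cr\Big(1-\frac{M^2-\ell^2/r^2}{Ep_+}\Big)\ge\frac{\dot\sigma}2 .$$
With (34), this gives $rp_+\ge e^{-2B-1}r_0E_0e^{\sigma/2}$. Since $|\ell|\le2r_0E_0$, we obtain
$$M/p_+\le2e^{2B+1}e^{-\sigma/2}+o(1).$$
Hence there is $\sigma_0=\sigma_0(B)$ such that $\dot r\ge c_0/2$ whenever $\sigma\ge\sigma_0$. While $\sigma\le\sigma_0$, the inequality $|d\log r/d\sigma|\le1$ gives
$$e^{-\sigma_0}r_0\le r\le e^{\sigma_0}r_0,\qquad t-t_0\le c_0^{-1}\sigma_0e^{\sigma_0}r_0 .$$

In all cases, then, $r\ge\kappa_0\varrho$ for some $\kappa_0\in(0,c_0/2]$ depending only on $B$. Choose $\kappa=\frac12\min\{\kappa_0,e^{-2B-1}\}$, and then take $T$ large. By this bound and (35), both inequalities in (27) improve by a factor $2$. By continuity they hold up to $t_1=t_0+S$, and the proposition follows. ∎

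### 5.4 End of the proof

Suppose the geodesic is future incomplete. By (23),
$$\tau_*:=\int_0^\infty e^{\alpha-2\gamma}E^{-1}dt<\infty .$$
Let $T$ be large. By (22), $e^{-2\gamma}\ge T^{-1/20}$ on the geodesic at every good time in $[T,2T]$. If $E<T^{9/10}$ at all these times, then $\tau_*\ge\frac12e^{-B}T^{1/20}$, which is false for large $T$.

So for every large $T$ there is a good time $t_0\in[T,2T]$ with $E_0=E(t_0)\ge T^{9/10}$. Proposition 8 leaves two possibilities.

- Its conclusion holds on $[t_0,t_0+S]$. Then $\tau_*\gtrsim S/(mE_0)=E_0^{1/10}\ge T^{9/100}$.
- Its conclusion holds on $[t_0-S,t_0]$. This interval contains $0$, because $S\ge T^{27/25}>2T$. Then $E(0)\gtrsim T^{9/10}$.

Both are impossible for large $T$, since $\tau_*$ and $E(0)$ are fixed finite numbers. The geodesic is therefore future complete. Past completeness follows by time reversal. This also finishes the proof of Theorem 2.

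Finally, Galloway, Ling and Sbierski [10] proved that a smooth, globally hyperbolic, timelike geodesically complete spacetime has no proper extension with a continuous Lorentzian metric. This applies to $(\mathbb R^4,\mathbf g)$. In particular, its embedding into the maximal globally hyperbolic development [6] is onto. Theorem 1 is proved. ∎

## References

1. L. Andersson, N. Gudapati, J. Szeftel, *Global regularity for the 2+1 dimensional equivariant Einstein-wave map system*, Ann. PDE 3 (2017); arXiv:1501.00616.
2. B. K. Berger, P. T. Chruściel, V. Moncrief, *On "asymptotically flat" space-times with $G_2$-invariant Cauchy surfaces*, Ann. Physics 237 (1995); arXiv:gr-qc/9404005.
3. H. Brezis, T. Gallouet, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980).
4. H. Chen, Y. Zhou, *Global regularity for Einstein-Klein-Gordon system with $U(1)\times\mathbb R$ isometry group, I*, arXiv:1905.08964.
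5. H. Chen, Y. Zhou, *Global regularity for Einstein-Klein-Gordon system with $U(1)\times\mathbb R$ isometry group, II*, arXiv:1905.08968.
6. Y. Choquet-Bruhat, R. Geroch, *Global aspects of the Cauchy problem in general relativity*, Comm. Math. Phys. 14 (1969).
7. D. Christodoulou, A. S. Tahvildar-Zadeh, *On the regularity of spherically symmetric wave maps*, Comm. Pure Appl. Math. 46 (1993); *On the asymptotic behavior of spherically symmetric wave maps*, Duke Math. J. 71 (1993).
8. S. Cicortas, *Weak cosmic censorship for the circularly symmetric Einstein-scalar field system in 2+1 dimensions*, arXiv:2605.19143.
9. M. Fjällborg, *On the cylindrically symmetric Einstein-Vlasov system*, arXiv:gr-qc/0503098.
10. G. J. Galloway, E. Ling, J. Sbierski, *Timelike completeness as an obstruction to $C^0$-extensions*, Comm. Math. Phys. 359 (2018); arXiv:1704.00353.
11. A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.
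12. V. Moncrief, *Reduction of Einstein's equations for vacuum space-times with spacelike $U(1)$ isometry groups*, Ann. Physics 167 (1986).
13. J. Shatah, A. S. Tahvildar-Zadeh, *Regularity of harmonic maps from the Minkowski space into rotationally symmetric manifolds*, Comm. Pure Appl. Math. 45 (1992).
14. K. S. Thorne, *Energy of infinitely long, cylindrically symmetric systems in general relativity*, Phys. Rev. 138 (1965).
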